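\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand\ak{{\mathbb A}_K}
\newcommand\OO{{\mathcal O}}
\newcommand\EE{{\mathcal E}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\sinc{\operatorname{sinc}}

\begin{document}

\title{The commutant of the action of $K^*$ on $\ak$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagarias and Neshveyev proved that the multiplicative group of a global field $K$ acts ergodically on the adele ring $\ak$. Equivalently, a multiplication operator that commutes with $K^*$ commutes with all ideles. We prove the same for every bounded operator on $L^p(\ak)$, for all $1\le p<\infty$. For $p=2$ we show that the action has simple singular spectrum. For operators from $L^p(\ak)$ to $L^r(\ak)$ the statement fails exactly when $p<2$ and $1/p+1/r=1$.
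\end{abstract}


\maketitle

\section*{Introduction}

The space $\ak/K^*$ of adele classes of a global field $K$ underlies Connes' spectral realization of the zeros of $L$-functions~\cite{Con}. It carries no nonconstant measurable functions, since $K^*$ acts ergodically on~$\ak$. For $K=\Q$ this goes back to the work of Blackadar~\cite{Bl} and of Bost and Connes~\cite{BC}, see also~\cite{N1}. After partial results in~\cite{N2}, the general case was proved by Lagarias and Neshveyev~\cite{LN}. One can try to compensate for the lack of invariant functions by considering all operators that commute with~$K^*$. The idele class group $C_K=\ak^*/K^*$ acts on these operators by conjugation. The purpose of this paper is to show that this action is trivial as well: on every space $L^p(\ak)$ with $1\le p<\infty$, the group $\ak^*$ and its discrete subgroup $K^*$ have the same commutant. Ergodicity is the special case of multiplication operators. We also settle the corresponding questions for operators between different $L^p$-spaces and for invariant subspaces.

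The topological side of the action has been studied by Laca and Raeburn~\cite{LR} and, more recently, by Bruce and Takeishi~\cite{BT}, but we know of no earlier results on its commutant or its spectral multiplicity. Our proofs do not use the ergodicity theorem. They do borrow three ideas from other areas. The case $p=2$ leads to random Euler products at the critical point of multiplicative chaos, studied for $K=\Q$ by Saksman and Webb~\cite{SW} and Harper~\cite{Ha}, and we treat them by the change of measure argument of Kahane and Peyri\`ere~\cite{KP} and Lyons~\cite{Ly}. The operators for the exceptional exponents are estimated by the method that Green and Walker~\cite{GW}, following Koukoulopoulos and Maynard~\cite{KM}, developed for greatest common divisors. Invariant subspaces are constructed by S.~Brown's approximation scheme~\cite{Br}.

\bigskip

\section{Main result}\label{s1}

Let $K$ be a global field. By finite places we mean all the non-Archimedean ones. For a finite place~$v$, denote by $\OO_v\subset K_v$ the valuation ring and by $q_v$ the order of the residue field, and fix a uniformizer $\pi_v$. Let $\mu=\prod_v\mu_v$ be a Haar measure on $\ak$ with $\mu_v(\OO_v)=1$. Absolute values are normalized so that multiplication by an idele $g$ scales $\mu$ by $|g|:=\prod_v|g_v|_v$. We write $L^p$ for $L^p(\ak,\mu)$ and $p'$ for the exponent conjugate to $p$. Put
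$$
(U_gf)(x):=f(gx),\ \ \text{so that}\ \ \|U_gf\|_p=|g|^{-1/p}\|f\|_p.
$$
We say that an operator $T$ commutes with a group of ideles if $TU_g=U_gT$ for all $g$ in this group.

\begin{theorem}\label{tmain1}
For $1\le p<\infty$, every bounded operator on $L^p(\ak)$ that commutes with $K^*$ commutes with $\ak^*$. More generally, for $1\le p<\infty$ and $1\le r\le\infty$ the following are equivalent:
\begin{enumerate}
\item[(i)] every bounded operator $L^p\to L^r$ that commutes with $K^*$ commutes with $\ak^*$;
\item[(ii)] $p\ge2$ or $r\ne p'$.
\end{enumerate}
\end{theorem}

If $T\colon L^p\to L^r$ commutes with $\ak^*$, then $\|T\|=|g|^{1/r-1/p}\|T\|$ for all $g$. So for $p\ne r$ condition~(i) says that only the zero operator commutes with $K^*$.

The action of $\ak^*$ on $\ak$ is ergodic for a simple reason. An invariant function is essentially independent of each coordinate, hence it is constant by Kolmogorov's zero-one law. Applying Theorem~\ref{tmain1} to multiplication by the characteristic function of a $K^*$-invariant set, we therefore recover \cite[Theorem~1.1]{LN}.

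For $p=r=2$, which is the endpoint of the exceptional segment, we prove more.

\begin{theorem}\label{tmain2}
The representation of $K^*$ on $L^2(\ak)$ has simple spectrum; that is, the operators $U_a$, $a\in K^*$, generate a maximal abelian von Neumann algebra. This algebra contains $U_g$ for every $g\in\ak^*$. The maximal spectral type is singular with respect to the Haar measure on the dual group of $K^*$.
\end{theorem}

For invariant subspaces the exponent $2$ is the only good one.

\begin{theorem}\label{tmain3}
Let $1\le p<\infty$. All closed $K^*$-invariant subspaces of $L^p(\ak)$ are $\ak^*$-invariant if and only if $p=2$.
\end{theorem}

We will use freely the basic facts on adeles and $L$-functions from~\cite{We}, as well as the Mertens estimates (see e.g.~\cite{Ro})
\begin{equation}\label{emertens}
\sum_{q_v\le Y}\frac1{q_v}=\log\log Y+O(1),\qquad \sum_{q_v\le Y}\frac{\log q_v}{q_v}=O(\log Y)\qquad(Y\ge3).
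\end{equation}
The letter $C$ denotes constants that may change from line to line. A {\em box} is a set of the form
$$
Q=\{x\in\ak: |x_v|_v\le|b_v|_v\ \text{for all}\ v\},\ \ b\in\ak^*.
$$
Every compact subset of $\ak$ lies in a box. By the product formula, for $a\in K^*$ we have
\begin{equation}\label{eheight}
\mu(Q\cap aQ)=\frac{\mu(Q)}{H(a)},\ \ \text{where}\ \ H(a):=\prod_v\max(1,|a|_v)=\prod_v\min(1,|a|_v)^{-1}.
\end{equation}

\smallskip

Let us now divide Theorem~\ref{tmain1} into cases. Assume $T\colon L^p\to L^r$ is bounded and commutes with~$K^*$.

The case $r<p'$ is treated in Section~\ref{s2}. The case $r>p'$ reduces to it by passing to the transpose $L^{r'}\to L^{p'}$, which for $r=\infty$ means the restriction of the adjoint operator to $L^1$.

If $r=p'$ and $p>2$, then $T=0$ by an argument of H\"ormander~\cite{Ho}. Namely, take $a\in K^*$ with $H(a)>1$. Approximating by compactly supported functions and using \eqref{eheight}, we get
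$$
\|f+U_{a^n}f\|_p\to2^{1/p}\|f\|_p\ \ \text{and}\ \ \|Tf+U_{a^n}Tf\|_r\to2^{1/r}\|Tf\|_r
$$
for all $f\in L^p$. Hence $2^{1/r}\|T\|\le2^{1/p}\|T\|$, while $r<p$.

The case $r=p=2$ follows from Theorem~\ref{tmain2}, which is proved in Section~\ref{s3}. In the remaining case $r=p'$, $p<2$, we construct a nonzero $T$ in Section~\ref{s4}. Theorem~\ref{tmain3} is proved in Section~\ref{s5}, and Section~\ref{s6} contains some remarks.

\bigskip

\section{Poisson summation}\label{s2}

In this section we prove Theorem~\ref{tmain1} for $r<p'$. We start with a standard count.

\begin{lemma}\label{lcount}
For every box $Q$ there exists $C$ such that for all $u\in\ak^*$ the set $\{a\in K^*: au\in Q\}$ has at most $C|u|^{-1}$ elements. In particular, it is empty if $|u|>C$.
\end{lemma}

\bp
If the set is nonempty, then after multiplying $u$ by an element of $K^*$ we may assume that $u\in Q$. Let $\Delta$ be a relatively compact Borel fundamental domain for $K$ in $\ak$. The sets $u(a+\Delta)$ with $au\in Q$ are disjoint, have measure $|u|\mu(\Delta)$ and lie in the compact set $Q+Q\bar\Delta$.
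\ep

By test functions on $\ak$ or $\ak^2$ we mean compactly supported Schwartz--Bruhat functions.

\begin{lemma}\label{lpoisson}
Let $\Phi$ be a test function on $\ak^2$ such that $\int\Phi(tx,ty)\,d\mu(t)=0$ for all $x,y\in\ak^*$. Then the function $\sum_{a\in K^*}\Phi(ax,ay)$ is bounded on $\ak^*\times\ak^*$.
\end{lemma}

\bp
Given ideles $x$ and $y$, choose an idele $u$ with $|u_v|_v=\max(|x_v|_v,|y_v|_v)$ for all $v$, and put $F(t):=\Phi(tx/u,ty/u)$. If $\Phi$ is supported in $Q\times Q$ for a box $Q$, then $F$ is supported in $Q$. As $x$ and~$y$ vary, the functions $F$ are invariant under translations by a fixed compact open subgroup of the finite adeles, and each of their derivatives in the Archimedean variables is uniformly bounded. Their Fourier transforms therefore have a fixed compact support in the finite variables and decay rapidly and uniformly in the Archimedean ones. So there are a box $Q'$ and a constant $C$, independent of $x$ and~$y$, such that
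$$
|\hat F|\le C\sum_{j\ge0}2^{-j}|\lambda|^{-j}\one_{\lambda^jQ'},
$$
where $\lambda$ is the idele equal to $2$ at the Archimedean places and to $1$ elsewhere. Lemma~\ref{lcount} then gives $\sum_{a\in K^*}|\hat F(a/u)|\le C|u|$. Since $\hat F(0)=0$, the Poisson summation formula shows that
$$
\sum_{a\in K^*}\Phi(ax,ay)=\sum_{a\in K^*}F(au)=-F(0)+|u|^{-1}\sum_{a\in K^*}\hat F(a/u)
$$
is bounded.
\ep

For large $Y$, let $S=S(Y)$ consist of the Archimedean places and the finite places with $q_v\le Y$. Put
$$
K_S:=\prod_{v\in S}K_v,\qquad \OO^S:=\prod_{v\notin S}\OO_v,\qquad |y|_S:=\prod_{v\in S}|y_v|_v.
$$
Denote by $\Gamma_S\subset K^*$ the group of $S$-units. It is discrete in $K_S^*$. In order to replace sums over $\Gamma_S$ by sums over $K^*$ we need a cutoff. Fix a Lipschitz function $b\colon\R\to[0,1]$ that is equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[-1/4,\infty)$, and define a $\Gamma_S$-invariant function $\beta_Y\in L^\infty$ by
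$$
\beta_Y(y):=b\left(\frac{\log|y|_S}{\log Y}\right).
$$

\begin{lemma}\label{lcutoff}
Along some sequence $Y\to\infty$ the functions $\beta_Y$ converge weakly$^*$ to a positive constant.
\end{lemma}

\bp
Take any weakly$^*$ convergent sequence. For every idele $g$ we have $\|U_g\beta_Y-\beta_Y\|_\infty\to0$. So the limit is $\ak^*$-invariant, hence constant.

To see that it is positive, let $y$ be uniformly distributed in $\prod_{v|\infty}\{1\le|y_v|_v\le2\}\times\prod_{v\nmid\infty}\OO_v$. For finite~$v$ the mean of $-\log|y_v|_v$ is $(\log q_v)/(q_v-1)$. By \eqref{emertens} and Markov's inequality there exists $\eps\in(0,1)$ such that, for all large $Y$, we have $\prod_{q_v\le Y^\eps}|y_v|_v\ge Y^{-1/4}$ with probability at least $1/2$. Independently of this, all $y_v$ with $Y^\eps<q_v\le Y$ are units with probability $\prod_{Y^\eps<q_v\le Y}(1-q_v^{-1})$, which is bounded away from zero by \eqref{emertens}. When both events occur, $\beta_Y(y)=1$.
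\ep

\bp[Proof of Theorem~\ref{tmain1} for $r<p'$]
Put $s:=r'$, so that $p<s\le\infty$. The bilinear form $B(f,h):=\int(Tf)h\,d\mu$ on $L^p\times L^s$ is bounded and satisfies $B(U_af,U_ah)=B(f,h)$ for $a\in K^*$.

Let $m=\prod_vm_v$ be a Haar measure on $\ak^*$ with $m_v(\OO_v^*)=1$, and put $m_S:=\prod_{v\in S}m_v$. Fix a compact neighbourhood $W=\prod_vW_v$ of $1$ in $\ak^*$ and consider the operator
$$
A:=\frac1{m(W)}\int_WU_w^{-1}\,dm(w)
$$
on $L^p$. Fix also an idele $g$ and test functions $f$ and $h$. We will show that
\begin{equation}\label{egoal}
B(Af,\beta_Yh)-|g|B(AU_gf,\beta_YU_gh)\to0\ \ \text{as}\ \ Y\to\infty.
\end{equation}
By Lemma~\ref{lcutoff} this gives $B(Af,h)=|g|B(AU_gf,U_gh)$ for all $f$ and $h$, that is, $TA=U_g^{-1}TAU_g$. As~$W$ shrinks, $A$ converges strongly to the identity, and the theorem follows.

The function
$$
\Phi(x,y):=f(x)h(y)-|g|f(gx)h(gy)
$$
satisfies the assumption of Lemma~\ref{lpoisson}. Let $Q$ be a box such that $\Phi$ is supported in $Q\times Q$. Take $Y$ so large that for $v\notin S$ we have $W_v=\OO_v^*$, $g_v\in\OO_v^*$ and the $v$-component of $Q$ is $\OO_v$, and that $f$ and $h$ are products of functions on $K_S$ with $\one_{\OO^S}$. The constants below do not depend on $Y$.

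We regard $z\in K_S^*$ as an idele with components $1$ outside $S$, and denote by $e_z$ the characteristic function of $z\prod_{v\in S}W_v\times\OO^S$. Then
$$
\|e_z\|_p=(\eps_Y|z|)^{1/p},\ \ \text{where}\ \ \eps_Y:=\prod_{v\in S}\mu_v(W_v).
$$
Since $\mu_v(\OO_v^*)=1-q_v^{-1}$, we have $\eps_Y\to0$. A change of variables gives
$$
Af=\frac1{m(W)}\int_{K_S^*}f(z)e_z\,dm_S(z),
$$
where the integral converges absolutely in $L^p$. The same formula holds for $U_gf$. Let $\Delta$ be a Borel fundamental domain for $\Gamma_S$ in $K_S^*$. For $a\in\Gamma_S$ we have $U_ae_{az}=e_z$ and $U_a\beta_Y=\beta_Y$. Hence, by invariance of $B$, the expression in \eqref{egoal} multiplied by $m(W)$ equals
\begin{equation}\label{efold}
\int_{K_S^*}B\big(e_z,\beta_Y\Phi(z,\cdot)\big)\,dm_S(z)=\int_\Delta B(e_z,\Theta_z)\,dm_S(z),
\end{equation}
where
$$
\Theta_z(y):=\beta_Y(y)\sum_{a\in\Gamma_S}\Phi(az,ay).
$$

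We claim that $\|\Theta_z\|_\infty\le C$. It is enough to consider $y\in K_S^*\times\OO^S$ with $|y|_S\ge Y^{-1/2}$, and we can replace the components of $y$ outside $S$ by $1$ without changing $\Theta_z(y)$. Assume $a\in K^*$ and $\Phi(az,ay)\ne0$. Then $ay\in Q$, so $a\in\OO_v$ for all $v\notin S$, and
$$
\prod_{v\notin S}|a|_v^{-1}=|a|_S\le CY^{1/2}\le Y
$$
for large $Y$. Since $q_v>Y$ for $v\notin S$, this forces $a\in\Gamma_S$. Thus the sum defining $\Theta_z(y)$ can be extended over all of $K^*$, and the claim follows from Lemma~\ref{lpoisson}.

The function $\Theta_z$ is supported in the union of the sets $a^{-1}Q$ with $a\in K^*$, $az\in Q$. By Lemma~\ref{lcount} this union has measure at most $C|z|^{-1}$ and is empty for $|z|>C$. Hence $\|\Theta_z\|_s\le C|z|^{-1/s}$, and the absolute value of \eqref{efold} is at most
$$
C\eps_Y^{1/p}\int_{\{z\in\Delta:\,|z|\le C\}}|z|^{1/p-1/s}\,dm_S(z).
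$$
The set $\Delta\times\prod_{v\notin S}\OO_v^*$ maps injectively into $C_K$. So the last integral does not exceed the integral of $|c|^{1/p-1/s}$ over $\{c\in C_K:|c|\le C\}$. This is finite, because $p<s$ and the group of idele classes of norm one is compact. As $\eps_Y\to0$, we get \eqref{egoal}.
\ep

\bigskip

\section{Random Euler products}\label{s3}

In this section we prove Theorem~\ref{tmain2}. For $p=s=2$ the last integral in the previous proof diverges, and we use Fourier analysis instead. The representation of $\ak^*$ on $L^2$ has simple spectrum, and we will show that a typical character in this spectrum is determined by its restriction to $K^*$.

\smallskip

Let $X$ and $X_v$ be the dual groups of $\ak^*$ and $K_v^*$. For a finite place $v$ we identify $X_v$ with $\T\times\widehat{\OO_v^*}$, the first coordinate being $z_v=z_v(\omega):=\omega_v(\pi_v)$. Consider the Poisson kernel
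$$
P_v(z):=\frac{1-q_v^{-1}}{|1-q_v^{-1/2}z|^2}=\sum_{k\in\Z}q_v^{-|k|/2}z^k.
$$
Put $\sigma_v:=P_v(z)dz\times\tau_v$, where $dz$ is the normalized Haar measure on $\T$ and $\tau_v$ is a probability measure of full support on the countable group $\widehat{\OO_v^*}$ with $\tau_v(\{1\})=1-q_v^{-2}$. For Archimedean $v$, let $\sigma_v$ be any probability measure on $X_v$ equivalent to the Haar measure. By the Borel--Cantelli lemma the measure $\sigma:=\prod_v\sigma_v$ is concentrated on $X$.

\begin{lemma}\label{lmodel}
There is a unitary $L^2(\ak)\to L^2(X,\sigma)$ that transforms $|g|^{1/2}U_g$, for every $g\in\ak^*$, into multiplication by the function $\omega\mapsto\omega(g)$.
\end{lemma}

\bp
The representation $g\mapsto|g|_v^{1/2}U_g$ of $K_v^*$ on $L^2(K_v)$ is equivalent to the regular one, hence to the representation by multiplication operators on $L^2(X_v,\sigma_v)$. The vector $\one_{\OO_v}$ is $\OO_v^*$-invariant and its matrix coefficient at $\pi_v^k$ is $q_v^{-|k|/2}$, so its spectral measure is $P_v(z)dz\times\delta_1$. Multiplying the equivalence by a function of modulus one, we can arrange that $\one_{\OO_v}$ is mapped to $\xi_v:=(1-q_v^{-2})^{-1/2}\one_{\T\times\{1\}}$. Since $\sum_v(1-\langle\xi_v,1\rangle)<\infty$, we get
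$$
L^2(\ak)\cong\bigotimes_v\big(L^2(X_v,\sigma_v),\xi_v\big)\cong\bigotimes_v\big(L^2(X_v,\sigma_v),1\big)=L^2(X,\sigma).
$$
The required formula holds for $g\in K_v^*$, and these elements generate a dense subgroup of $\ak^*$.
\ep

For $\omega\in X$, an integer $Y\ge3$ and a compact interval $I\subset\R$ put
$$
D_Y(\omega):=\prod_{q_v\le Y}P_v(z_v(\omega)),\qquad M_Y(\omega,I):=\int_ID_Y(\omega|\cdot|^{it})\,dt.
$$
Call $\omega$ a {\em peak} if $\sup_YM_Y(\omega,[-\delta,\delta])=\infty$ for every $\delta>0$. It suffices to take rational $\delta$, so the peaks form a Borel set. The next two lemmas follow the pattern of~\cite{KP,Ly}.

\begin{lemma}\label{lpeak}
With respect to $\sigma$, almost every character is a peak.
\end{lemma}

\bp
Fix $\delta>0$. The variables $z_v$ are independent and each $P_v$ is bounded above and away from zero. Hence the event $\sup_YM_Y(\omega,[-\delta,\delta])=\infty$ is a tail event, and it suffices to show that its probability is positive.

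Put $\eta:=1/\log Y$ and assume $\eta\le\delta$. By Jensen's inequality on $[-\eta,\eta]$,
\begin{equation}\label{ejensen}
\log M_Y(\omega,[-\delta,\delta])\ge\log(2\eta)+\sum_{q_v\le Y}\zeta_{v,Y},
\end{equation}
where, with $\sinc x=x^{-1}\sin x$,
$$
\zeta_{v,Y}:=\frac1{2\eta}\int_{-\eta}^\eta\log P_v(z_vq_v^{-it})\,dt
=\log(1-q_v^{-1})+2\sum_{k\ge1}\frac{\sinc(k\eta\log q_v)}{kq_v^{k/2}}\re z_v^k.
$$
The mean of $z_v^k$ is $q_v^{-k/2}$. Therefore the mean of $\zeta_{v,Y}$ is
$$
q_v^{-1}+O\big(\eta\, q_v^{-1}\log q_v\big)+O(q_v^{-2}).
$$
By \eqref{emertens} these means add up to $\log\log Y+O(1)$. So the mean of the right hand side of \eqref{ejensen} is $O(1)$.

Next, $\zeta_{v,Y}=2q_v^{-1/2}\sinc(\eta\log q_v)\re z_v+O(q_v^{-1})$. Here $\sinc(\eta\log q_v)\ge\sin1$, and the variance of $\re z_v$ is $(1-q_v^{-1})/2$. Hence the variance of $\zeta_{v,Y}$ is at least $(\sin1)^2q_v^{-1}-O(q_v^{-3/2})$, and the sum of the variances tends to infinity with $Y$. The variables $\zeta_{v,Y}$ are uniformly bounded, and independent for fixed~$Y$. By Lindeberg's central limit theorem the right hand side of \eqref{ejensen} exceeds any given number with probability tending to $1/2$. Thus our event has probability at least $1/2$.
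\ep

The kernel of the restriction map $X\to\widehat{K^*}$ is the group $\hat C_K$ of Hecke characters.

\begin{lemma}\label{lnopeak}
The following hold:
\begin{enumerate}
\item[(i)] for $\sigma$-almost every $\omega$, none of the characters $\omega\psi$ with $\psi\in\hat C_K$, $\psi\ne1$, is a peak;
\item[(ii)] for Haar almost every $\omega\in X$, none of the characters $\omega\psi$ with $\psi\in\hat C_K$ is a peak.
\end{enumerate}
\end{lemma}

\bp
The characters $|\cdot|^{it}$ form a subgroup of countable index in $\hat C_K$. Let $\chi$ run over coset representatives and $I$ over intervals with rational endpoints, and write $\chi_t:=\chi|\cdot|^{it}$. Every nontrivial Hecke character has the form $\chi_t$, with $t$ in the interior of an interval $I$ on which $\chi_t$ is never trivial. So for (i) it suffices to show that for each such pair $(\chi,I)$ the sequence $M_Y(\omega\chi,I)$ is almost surely bounded.

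The $\sigma$-mean of $D_Y(\omega\psi)$ is
$$
E_Y(\psi):=\prod_{q_v\le Y}\sum_{k\in\Z}q_v^{-|k|}z_v(\psi)^k=\prod_{q_v\le Y}\frac{1-q_v^{-2}}{|1-q_v^{-1}z_v(\psi)|^2}.
$$
With $\eta=1/\log Y$, the estimates \eqref{emertens} give $\sum_{q_v\le Y}q_v^{-1}(1-q_v^{-\eta})=O(1)$ and
$$
\sum_{q_v>Y}q_v^{-1-\eta}\le\sum_{j\ge0}e^{-2^j}\sum_{Y^{2^j}<q_v\le Y^{2^{j+1}}}q_v^{-1}=O(1).
$$
Consequently
$$
\log E_Y(\chi_t)=2\re\sum_{v\nmid\infty}\frac{z_v(\chi)}{q_v^{1+\eta+it}}+O(1)=2\log|L(1+\eta+it,\chi)|+O(1),
$$
where the last error term depends only on $\chi$. By the theorem of Hecke and Tate \cite[Chapter~VII]{We}, the function $L(\cdot,\chi)$ is holomorphic at $1+it$ whenever $\chi_t\ne1$. Hence $E_Y(\chi_t)\le C$ for all $Y$ and all $t\in I$, and
$$
M_Y(\omega\chi,I)\le C\int_I\frac{D_Y(\omega\chi_t)}{E_Y(\chi_t)}\,dt.
$$
The right hand side is a nonnegative martingale in $Y$, so it is almost surely bounded. This proves (i).

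For (ii), replace $P_v(z)dz$ by $dz$ in the definition of $\sigma$. The resulting probability measure is equivalent to the Haar measure on $X$, as one sees on each open subgroup of characters unramified outside a finite set. With respect to this measure $M_Y(\omega\chi,I)$ is itself a nonnegative martingale, for all $\chi$ and $I$.
\ep

\bp[Proof of Theorem~\ref{tmain2}]
Choose a Borel set $\Omega\subset X$ with $\sigma(\Omega)=1$ that consists of peaks satisfying the conclusion of Lemma~\ref{lnopeak}(i). The restriction map $X\to\widehat{K^*}$ is injective on $\Omega$. By the Lusin--Souslin theorem it is a Borel isomorphism of $\Omega$ onto a Borel set $\Omega'$. If $\sigma'$ is the image of $\sigma$, we can therefore identify $L^2(X,\sigma)$ with $L^2(\widehat{K^*},\sigma')$. By Lemma~\ref{lmodel} the operators $U_a$, $a\in K^*$, become the operators of multiplication by the characters of $\widehat{K^*}$. They generate the maximal abelian algebra $L^\infty(\widehat{K^*},\sigma')=L^\infty(X,\sigma)$, which contains all the $U_g$.

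By Lemma~\ref{lnopeak}(ii) the preimage of $\Omega'$ in $X$ has Haar measure zero. Hence $\Omega'$ has Haar measure zero in $\widehat{K^*}=X/\hat C_K$, while $\sigma'(\Omega')=1$.
\ep

\bigskip

\section{Exceptional exponents}\label{s4}

For $x,y\in\ak$ put
$$
\rho(x,y):=\prod_v\max(|x_v|_v,|y_v|_v)\in[0,\infty).
$$
In this section we prove the following inequality of Hilbert type.

\begin{theorem}\label{thilbert}
For $1\le p<2$ there exists $C$ such that for all measurable $f,h\ge0$ on $\ak$ we have
$$
\iint_{\rho(x,y)<1}f(x)h(y)\,d\mu(x)\,d\mu(y)\le C\|f\|_p\|h\|_p.
$$
\end{theorem}

This will finish the proof of Theorem~\ref{tmain1}. Indeed, it shows that
$$
(Tf)(y):=\int_{\{x:\,\rho(x,y)<1\}}f(x)\,d\mu(x)
$$
is a bounded operator $L^p\to L^{p'}$. It commutes with $K^*$ by the product formula. It is nonzero, since $\rho<1$ on $Q\times Q$ for a small box $Q$. As $p\ne p'$, it cannot commute with $\ak^*$.

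\smallskip

For $p=1$ there is nothing to prove, so assume $1<p<2$ and put $\alpha:=1/p'$. We will repeatedly use that the $\ell^2$-norm is dominated by the $\ell^p$-norm. The following lemma is a variant of \cite[Lemma~2.1]{GW}.

\begin{lemma}\label{lconc}
Let $q\ge2$, and let $F$ and $G$ be nonnegative unit vectors in $\ell^p(\Z)$ such that $\sum_{i,j}q^{-\alpha|i-j|}F_iG_j>1$. Then there exists $k$ such that
$$
\sum_{i\ne k,\ j\ne k}q^{-\alpha|i-j|}F_iG_j\le Cq^{-2/p},
$$
where $C$ depends only on $p$.
\end{lemma}

\bp
Choose $k$ maximizing $F_kG_k$. Let $\tau$ be the larger of the $\ell^p$-norms of the restrictions of $F$ and $G$ to $\Z\setminus\{k\}$. Then $F_kG_k\le(1-\tau^p)^{1/p}$, and by the Cauchy--Schwarz inequality
$$
\sum_iF_iG_i\le(F_kG_k)^{1-p/2}\sum_i(F_iG_i)^{p/2}\le(1-\tau^p)^{1/p-1/2}\le1-\Big(\frac1p-\frac12\Big)\tau^p.
$$
For $d\ne0$, separating the term $i=k$ we get $\sum_iF_iG_{i+d}\le2\tau$. The assumption therefore gives $\tau^p\le Cq^{-\alpha}\tau$, that is, $\tau\le Cq^{-1/p}$. Applying the Cauchy--Schwarz inequality on each diagonal once more, we see that the sum in the statement is at most $\tau^2\sum_{d\in\Z}2^{-\alpha|d|}$.
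\ep

\bp[Proof of Theorem~\ref{thilbert}]
In this proof $S$ and $R$ are arbitrary disjoint finite sets of places, with $R$ consisting of finite places. For $x,y\in\prod_{v\in S\cup R}K_v$ put
$$
d_R(x):=\prod_{v\in R}\max(1,|x_v|_v),\qquad\rho_{S,R}(x,y):=d_R(x)d_R(y)\prod_{v\in S}\max(|x_v|_v,|y_v|_v).
$$
Let $\kappa(S)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{ekappa}
\iint_{\rho_{S,R}(x,y)\le t}f(x)h(y)\,dx\,dy\le\kappa(S)\,t^{2\alpha}\|f\|_p\|h\|_p
\end{equation}
for all $R$, all $t>0$ and all $f,h\ge0$. We will show that $\kappa(S)$ is bounded, by adding one place at a time.

Consider first $S=\emptyset$. There are $O(t)$ effective divisors of norm at most $t$ supported on the finite places. Hence the set $\{d_R\le t\}$ has measure $O(t^2)$, uniformly in $R$. For $i\ge0$ let $f_i$ and $h_i$ be the restrictions of $f$ and $h$ to $\{2^i\le d_R<2^{i+1}\}$. By H\"older's inequality the left hand side of \eqref{ekappa} is at most
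$$
C\sum_{n\ge0:\,2^n\le t}2^{2\alpha n}\sum_{i+j=n}\|f_i\|_p\|h_j\|_p\le Ct^{2\alpha}\|f\|_p\|h\|_p.
$$
Thus $\kappa(\emptyset)<\infty$.

Next we claim that for every finite place $v\notin S$,
\begin{equation}\label{estep}
\kappa(S\cup\{v\})\le(1+Cq_v^{-2/p})\,\kappa(S).
\end{equation}
Consider the integral in \eqref{ekappa} for the pair $(S\cup\{v\},R)$, with $\|f\|_p=\|h\|_p=1$. Now let $f_i$ and $h_i$ be the restrictions of $f$ and $h$ to $\{|x_v|_v=q_v^i\}$, let $F_i$ and $G_i$ be their norms, and let $J_{ij}$ be the contribution of $f_i$ and $h_j$ to the integral. Integrating $f_i$ in the variable $x_v$ produces, by H\"older's inequality, a function of the other variables with $L^p$-norm at most $q_v^{\alpha i}F_i$. Doing the same with $h_j$ and applying \eqref{ekappa} for $(S,R)$ with $tq_v^{-\max(i,j)}$ in place of $t$, we obtain
\begin{equation}\label{eblock}
J_{ij}\le\kappa(S)\,t^{2\alpha}q_v^{-\alpha|i-j|}F_iG_j.
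\end{equation}
If $\sum_{i,j}q_v^{-\alpha|i-j|}F_iG_j\le1$, the integral is at most $\kappa(S)t^{2\alpha}$.

Otherwise take $k$ as in Lemma~\ref{lconc}. Since $2\alpha+2/p=2$, the inequality to be proved is unchanged if we multiply $x_v$ and $y_v$ by the same element $c\in K_v^*$ and $t$ by $|c|_v$. So we may assume that $k=0$. The terms with $i\ne0$ and $j\ne0$ contribute at most $Cq_v^{-2/p}\kappa(S)t^{2\alpha}$. In the remaining terms $|x_v|_v=1$ or $|y_v|_v=1$, whence
$$
\max(|x_v|_v,|y_v|_v)=\max(1,|x_v|_v)\max(1,|y_v|_v).
$$
In this region $\rho_{S\cup\{v\},R}=\rho_{S,R\cup\{v\}}$, so these terms together contribute at most $\kappa(S)t^{2\alpha}$. This proves~\eqref{estep}.

For an Archimedean place $v$, decompose $K_v^*$ into the sets $\{2^i\le|x_v|_v<2^{i+1}\}$. This gives \eqref{eblock} up to a constant factor, with $2$ in place of $q_v$. Summing over $i$ and $j$ we get $\kappa(S\cup\{v\})\le C\kappa(S)$. There are finitely many Archimedean places, and $\sum_vq_v^{-2/p}<\infty$ because $p<2$. Hence $\kappa:=\sup_S\kappa(S)<\infty$.

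Finally, let $f,h\ge0$ be functions on $\ak$. By monotone convergence we may assume that they are supported in a box $Q$. For $S$ so large that $Q$ has components $\OO_v$ outside $S$, integration over the variables outside $S$ does not increase their $L^p$-norms. So the integral of $f(x)h(y)$ over $\{\rho_{S,\emptyset}\le1\}$ is at most $\kappa\|f\|_p\|h\|_p$. On $Q\times Q$ the functions $\rho_{S,\emptyset}$ decrease to $\rho$ as $S$ grows, and the theorem follows.
\ep

\bigskip

\section{Invariant subspaces}\label{s5}

In this section we prove Theorem~\ref{tmain3}. For $p=2$ it suffices to apply Theorem~\ref{tmain1} to the orthogonal projection onto the subspace. So fix $1\le p<2$ and put $s:=p'>2$. We will treat $L^p$ and, if $s<\infty$, $L^s$ simultaneously. For $f\in L^p$ and $h\in L^s$ define a function $[f,h]$ on $K^*$ by
$$
[f,h](a):=\int f(ax)h(x)\,d\mu(x).
$$

We need the well-known fact that there are $O(t^2)$ elements $a\in K^*$ with $H(a)\le t$. To recall why, take a box $Q_t$ of measure comparable to $t$, with a sufficiently large constant. If $H(a)\le t$, then by \eqref{eheight} and the adelic Minkowski lemma the box $Q_t\cap aQ_t$ meets $K^*$. So $a$ is a ratio of two elements of $K^*\cap Q_t$, and this set has $O(t)$ elements by Lemma~\ref{lcount}. It follows that $1/H$ belongs to $\ell^s(K^*)$ and vanishes at infinity.

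Fix a finite place $w$. Let $\EE$ be the space of bounded compactly supported Borel functions on $\ak$ that are invariant under translations by some open subgroup of $K_w$. By \eqref{eheight}, $[f,h]=O(1/H)$ for $f,h\in\EE$. For $n\ge1$ put
$$
Z_n:=\{x\in\ak: x_w\in1+\pi_w^n\OO_w,\ |x_v|_v\le1\ \text{for}\ v\ne w\}.
$$
Choose an additive character $\phi_n$ of $K_w$ that is nontrivial on $\pi_w^n\OO_w$, and define $u_n,u_n'\in\EE$ by
$$
u_n(x):=\mu(Z_n)^{-1/p}\phi_n(x_w)\one_{Z_n}(x),\qquad u_n'(x):=\mu(Z_n)^{-1/s}\overline{\phi_n(x_w)}\one_{Z_n}(x).
$$
Then $\|u_n\|_p=\|u_n'\|_s=\int u_nu_n'\,d\mu=1$. Fix also $g\in\OO_w^*\setminus K$ and regard it as an idele.

\begin{lemma}\label{lthin}
For all $f,h\in\EE$ we have the following convergence in $\ell^s(K^*)$:
$$
[u_n,h]\to0,\qquad[f,u_n']\to0,\qquad[u_n,u_n']\to\delta_1,\qquad[U_g^{-1}u_n,u_n']\to0.
$$
\end{lemma}

\bp
For fixed $a\in K^*$ the value at $a$ of each sequence is eventually equal to that of the stated limit. For the first two this is because $\phi_n$ has mean zero on $1+\pi_w^n\OO_w$, and for the last two it follows by looking at the $w$-components of the supports.

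If $Q$ is a box and $Z_n\cap aQ\ne\emptyset$, then $|a|_w$ is bounded below in terms of $Q$. Hence
$$
\mu(Z_n\cap aQ)\le C\mu(Z_n)\prod_v\min(1,|a|_v)=\frac{C\mu(Z_n)}{H(a)}.
$$
Since $H(a)=H(a^{-1})$, all four sequences are dominated by a multiple of $1/H$, and the lemma follows.
\ep

\begin{lemma}\label{lstep}
Assume $f,h\in\EE$ and $\|[f,h]\|_s<\delta^2$ with $\delta>0$. Then for every $\eps>0$ there exist $\tilde f,\tilde h\in\EE$ such that
$$
\|\tilde f-f\|_p\le\delta,\qquad\|\tilde h-h\|_s\le\delta,\qquad\|[\tilde f,\tilde h]\|_s<\eps.
$$
\end{lemma}

\bp
Let $c$ be the truncation of $[f,h]$ to a finite set so large that $\|[f,h]-c\|_s<\eps$. Put
$$
\tilde f:=f+\delta u_n,\qquad\tilde h:=h-\delta^{-1}\sum_{b\in K^*}c(b)U_bu_n'.
$$
For large $n$ the functions $U_bu_n'$ with $c(b)\ne0$ have disjoint supports, so $\|\tilde h-h\|_s=\delta^{-1}\|c\|_s\le\delta$. Applying $U_b$ to the second argument of $[\,\cdot\,,\cdot\,]$ translates this function by $b$. By Lemma~\ref{lthin} we therefore have $[\tilde f,\tilde h]\to[f,h]-c$ in $\ell^s(K^*)$ as $n\to\infty$.
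\ep

\bp[Proof of Theorem~\ref{tmain3}]
Put $\delta_k:=2^{-k}/10$ for $k\ge0$. Take $f_0:=U_g^{-1}u_n$ and $h_0:=u_n'$, with $n$ so large that $\|[f_0,h_0]\|_s<\delta_0^2$. By Lemma~\ref{lstep} we can find inductively $f_k,h_k\in\EE$ with
$$
\|[f_k,h_k]\|_s<\delta_k^2,\qquad\|f_{k+1}-f_k\|_p\le\delta_k,\qquad\|h_{k+1}-h_k\|_s\le\delta_k.
$$
The limits $f\in L^p$ and $h\in L^s$ satisfy $[f,h]=0$ and lie within distance $1/5$ of the unit vectors $f_0$ and~$h_0$. Since $\int(U_gf_0)h_0\,d\mu=1$ and $|g|=1$, we get
$$
\left|\int(U_gf)h\,d\mu-1\right|\le\frac25+\frac1{25}<1.
$$
Thus $h$ annihilates the closed span of the functions $U_af$, $a\in K^*$, but does not annihilate $U_gf$. So this subspace of $L^p$ is $K^*$-invariant and not $\ak^*$-invariant. In the same way, the closed span of the functions $U_ah$ in $L^s$ does not contain $U_g^{-1}h$.
\ep

\bigskip

\section{Remarks}\label{s6}

\subsection{}
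By Theorem~\ref{tmain3}, the dilates of any $f\in L^2(\ak)$ by $K^*$ span the same closed subspace as its dilates by all ideles. For example, take $K=\Q$ and $Q=[-1,1]\times\hat\Z$. The characteristic functions of boxes span the space of $\{\pm1\}\times\hat\Z^*$-invariant functions in $L^2$. Hence so do the functions $\one_{aQ}$, $a\in\Q^*_+$, although all the boxes $aQ$ have the same measure.

\subsection{}
The proof of ergodicity in~\cite{LN} rests on equidistribution of primes, and so on the absence of zeros of Hecke $L$-functions on the line $\re s=1$. The case $p=r=1$ of Section~\ref{s2} gives a proof whose only analytic ingredients are Poisson summation and~\eqref{emertens}. Section~\ref{s3} gives another proof, in which $L$-functions enter only through the absence of poles.

\subsection{}
The argument in Section~\ref{s3} has no room to spare. The two terms of size $\log\log Y$ in the mean of~\eqref{ejensen} cancel, and peaks are produced only by the fluctuations. This is the criticality of the multiplicative chaos defined by $D_Y$. For $K=\Q$ and independent uniformly distributed $z_v$, it is known that $M_Y(\omega,I)$ tends to zero, with typical size $(\log\log Y)^{-1/2}$, see~\cite{SW,Ha,GoW}. The singularity statement in Theorem~\ref{tmain2} is a qualitative form of this known phenomenon. Simplicity of the spectrum needs in addition the uniqueness of the peak among all twists by Hecke characters.

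The decay of matrix coefficients is borderline as well. We saw in Section~\ref{s5} that for bounded compactly supported $f$ the function $a\mapsto\langle U_af,f\rangle$ lies in $\ell^{2+\eps}(K^*)$ for every $\eps>0$. By singularity of the spectrum it lies in $\ell^2(K^*)$ only if $f=0$.

\subsection{}
Theorem~\ref{tmain1} holds for weakly$^*$ continuous operators on $L^\infty$ by duality, but it does not hold for all bounded operators on $L^\infty$. To see this, let $w$, $g$ and $Z_n$ be as in Section~\ref{s5}, and let $F_k$ be a F\o lner sequence in $K^*$. Choose $n_k$ so large that $F_kZ_{n_k}$ is disjoint from $gF_kZ_{n_k}$. Then choose $c_k\in K_w^*$ such that the sets of values of $|x_w|_w$ on $V_k:=c_kF_kZ_{n_k}$ are pairwise disjoint. The set $V:=\bigcup_kV_k$ is disjoint from $gV$. Average over each of the sets $c_kaZ_{n_k}$ and then over $a\in F_k$, and let $\Lambda$ be a weak$^*$ limit point of the resulting functionals on $L^\infty$. It is $K^*$-invariant, with $\Lambda(\one_V)=1$ and $\Lambda(\one_{gV})=0$. So the operator $f\mapsto\Lambda(f)1$ commutes with $K^*$ but not with $U_g$.

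\bigskip

\end{document}
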